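# A short proof of the classification of strong ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farré, Halevi–Hasson and Dolich–Goodrick proved that an ordered abelian group is strong if and only if it has bounded regular rank and almost finite dimension. All three proofs rest on relative quantifier elimination for arbitrary ordered abelian groups. We give a short direct proof that quotes only compactness, Neumann's covering lemma and the Sauer–Shelah lemma. It also yields the exact dp-rank, and the VC-density in any number of variables.

## 1. Introduction

Let $G$ be a nonzero ordered abelian group. (The zero group is trivially strong.) For a prime $p$, put
$$\mathcal F_p=\{C+pG : C\text{ a convex subgroup of }G\}.$$
This is a chain of subgroups running from $pG$ to $G$. If it is finite, let $k_p$ be the number of its steps that have infinite index. If it is infinite, let $k_p=\infty$. Put
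$$d=1+\sum_p k_p\ \in\ \mathbb N\cup\{\infty\}.$$

**Theorem.**

**(a)** *If $d<\infty$, then for every $m\ge1$,*
$$\operatorname{bdn}(G^m)=\operatorname{dp\text{-}rk}(G^m)=\operatorname{vc}^G(m)=md.$$

**(b)** *If $d=\infty$, then $G$ is neither strong nor strongly dependent, and $\operatorname{vc}^G(1)=\infty$. If moreover every $\mathcal F_p$ is finite, then $\operatorname{dp\text{-}rk}(G)=\aleph_0$.*

In Farré's terminology, which is recalled in Section 6, this gives the following.

**Corollary.** *The following are equivalent:*

1. *$G$ is strong;*
2. *$G$ is strongly dependent;*
3. *$G$ has finite dp-rank;*
4. *$G$ has bounded regular rank and almost finite dimension.*

*If $G$ has bounded regular rank, then $\operatorname{dp\text{-}rk}(G)=1+\sum_p|\mathrm{RJ}_p^\infty(G)|$.*

### Previous proofs

The classification is due, independently, to Farré [F], Halevi and Hasson [HH], and Dolich and Goodrick [DG]. Earlier, [JSW] treated the dp-minimal case, and [CKS] showed that almost finite dimension is necessary.

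- Farré obtains the rank formula and the value of $\operatorname{vc}^G(1)$. He starts from the Gurevich–Schmitt relative quantifier elimination [Sc], and develops a variant of ict-patterns and several chain conditions.
- Halevi and Hasson also compute the dp-rank. They use the Cluckers–Halupczok relative quantifier elimination [CH], results of Schmitt on lexicographic sums, and the dp-rank of one-based groups.
- Dolich and Goodrick give the most elementary of the three proofs, with an upper bound for the rank. They use [CH], the theorem that ordered abelian groups are NIP [GS], and a case analysis of mutually indiscernible arrays.

### What is new

The main new step is a short elimination of quantifiers (Proposition 4) in which we allow **every** cut of $G$, definable or not. Modulo $n$, a convex set is a union of at most $n$ cosets of a group $C+nG$ (Lemma 1). So when the chains $\mathcal F_p$ are finite, a growing convex set changes only finitely often modulo $n$. The places where it changes are cuts, and we never need to identify them.

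As a result, the proof uses no previous model theory of ordered groups. It needs no spines, no definability of convex subgroups, no distinction between discrete and dense quotients, and no indiscernibles. One explicit pattern gives all the lower bounds, and one count gives all the upper bounds. The equality $\operatorname{vc}^G(m)=md$ for $m>1$ appears to be new.

Several ingredients are borrowed ideas, reproved here.

- Lemma 1 builds on the observation used to define convex subgroups in [CH, Lemma 2.1].
- The sums in Section 3 are those of [DG, Theorem 3.3], and the same subgroups occur in [F, HH].
- Lemma 3 combines a Chinese remainder theorem (compare [F, §5]) with the Baur–Monk argument for modules [B].
- The normalization of coefficients in Proposition 4 is Presburger's.
- Counting cells one family at a time follows [F, §8].

### Definitions and quoted results

A *pattern* of depth $\kappa$ in $m$ variables is an array of sets $X_{\rho,j}$, for $\rho<\kappa$ and $j<\omega$. Row $\rho$ consists of instances of one formula $\varphi_\rho(x;y)$ with $|x|=m$, with parameters in an elementary extension of $G$. A *path* chooses one entry from each row.

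- The pattern is *inp* if every path is consistent and each row $\rho$ is $h_\rho$-inconsistent for some finite $h_\rho$.
- It is *ict* if every path is consistent together with the complements of all entries off the path.

The burden $\operatorname{bdn}(G^m)$ and the dp-rank $\operatorname{dp\text{-}rk}(G^m)$ are the suprema of the depths of inp- and ict-patterns in $m$ variables, respectively. The group is *strong* if no inp-pattern has infinite depth, and *strongly dependent* if no ict-pattern does.

The *cells* of a finite list of sets are the atoms of the Boolean algebra they generate. The dual VC-density of $\varphi(x;y)$ is the infimum of the $r$ such that any $N$ instances of $\varphi$ have $O(N^r)$ cells. Its supremum over all $\varphi$ with $|x|=m$ is $\operatorname{vc}^G(m)$.

Besides compactness, we quote two classical facts.

**Neumann's lemma** [N]. *If a group is covered by finitely many cosets of subgroups, it remains covered when the cosets of subgroups of infinite index are omitted.*

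**Sauer–Shelah lemma** [Sa, Sh]. *Call $m+1$ sets independent if they have $2^{m+1}$ cells. A list of $N$ sets, no $m+1$ of which are independent, has at most $\sum_{i\le m}\binom Ni$ cells.*

## 2. Convex sets modulo $n$

The letters $C,D,E$ denote convex subgroups. These form a chain, and each $G/C$ is torsion-free. We write $\langle g\rangle$ for the convex subgroup generated by $g$. We need three elementary facts, for $C\subseteq D$ and $n,n'\ge1$.

**(A1)** For an integer $h\neq0$, we have $g\in C+nG$ if and only if $hg\in C+|h|nG$. This holds because $G/C$ is torsion-free.

**(A2)** We have $(C+nG)+(D+n'G)=D+\gcd(n,n')G$. If $n,n'$ are coprime, then $C+nn'G=(C+nG)\cap(C+n'G)$, and multiplication by $n'$ is bijective on $G/(C+nG)$. All three statements follow from Bézout's identity.

**(A3)** Put $R=D/C$. Since $D\cap nG=nD$, we have $(D+nG)/(C+nG)\cong R/nR$. Since $R$ is torsion-free, $p^iR/p^{i+1}R\cong R/pR$, and therefore
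$$[D+p^eG:C+p^eG]=[D+pG:C+pG]^e.$$
In particular, $C+pG$ determines $C+p^eG$.

**Lemma 1.** *If $I\subseteq G$ is convex and $n\ge1$, then $I+nG$ is a union of at most $n$ cosets of some group $C+nG$.*

*Proof.* Assume $I\ne\emptyset$. Call $c\ge0$ *short* if $I$ contains an interval $[a,a+nc]$. Let $C$ be the union of the groups $\langle c\rangle$ with $c$ short.

Let $x\in I$ and let $c$ be short. By convexity, we can slide the interval $[a,a+nc]$ inside $I$ so that it contains $x$. Its translates by multiples of $nc$ then cover $x+\langle c\rangle$. Hence $I+C\subseteq I+nG$, and so $I+nG=I+C+nG$.

It remains to see that $I$ meets at most $n$ cosets of $C$. Suppose $x_0<\dots<x_n$ in $I$ lie in distinct cosets, and let $c$ be the least of the gaps $x_{i+1}-x_i$. Then $c\notin C$. But $x_0+nc\le x_n$, so $c$ is short, a contradiction. ∎

## 3. The lower bound

**Proposition 2.** *There is a pattern in one variable of depth $d$ (depth $\aleph_0$ if $d=\infty$) in which every path is consistent and every row consists of pairwise disjoint sets. Such a pattern is both inp and ict.*

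*Proof.* We use one row of intervals $[y,z]$. For each prime $p$ and each integer $1\le i\le k_p$, we use a row $(p,i)$ of sets $[y,z]+p^iG$. The formula of each row is thus fixed. By compactness, it suffices to construct in $G$ the first $N$ columns of any finitely many rows.

So fix $N\ge2$, finitely many primes $p$, and integers $r_p\le k_p$. Put $M=\prod_p p^{r_p}$. Choose convex subgroups $C_{p,0}\subseteq\dots\subseteq C_{p,r_p}$ with
$$[C_{p,i}+pG:C_{p,i-1}+pG]\ge N\qquad(1\le i\le r_p).$$
If $\mathcal F_p$ is finite, use its steps of infinite index. Otherwise take every $N$th member of a long finite subchain.

For $\rho=(p,i)$, choose elements $a_{\rho,j}\in C_{p,i}$, for $j<N$, that are distinct modulo $C_{p,i-1}+pG$. Put
$$H_\rho=C_{p,i-1}+p^iG,\qquad b_{\rho,j}=(M/p^{r_p})\,p^{i-1}a_{\rho,j}.$$
By (A1) and (A2), the elements $b_{\rho,j}$ for $j<N$ are distinct modulo $H_\rho$. On the other hand, $b_{\sigma,j}\in H_\rho$ whenever $\sigma\ne\rho$. Indeed, $b_{\sigma,j}\in C_{p,i-1}$ if $\sigma=(p,i')$ with $i'<i$, and $b_{\sigma,j}\in p^iG$ in all other cases.

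Let $f$ range over the choices of a column $f(\rho)<N$ for each $\rho$. Take $w\in G$ larger than all the elements $|\sum_\rho b_{\rho,f(\rho)}|$, and put
$$x_{f,l}=3lMw+\sum_\rho b_{\rho,f(\rho)}\qquad(l<N).$$
Then $x_{f,l}\in[3lMw-w,\,3lMw+w]$. These $N$ disjoint intervals form the interval row.

For $\rho=(p,i)$ we also have $x_{f,l}\in b_{\rho,f(\rho)}+H_\rho$. There are only finitely many points $x_{f,l}$. So for a large enough $c_\rho\ge0$ in $C_{p,i-1}$, the sets
$$X_{\rho,j}=[b_{\rho,j}-c_\rho,\ b_{\rho,j}+c_\rho]+p^iG$$
satisfy $x_{f,l}\in X_{\rho,f(\rho)}$ for all $f$ and $l$. The sets in row $\rho$ are disjoint because they lie in distinct cosets of $H_\rho$. The point $x_{f,l}$ realizes the path $(f,l)$. ∎

## 4. Definable sets

**In this section, assume that every $\mathcal F_p$ is finite.** By (A2) and (A3), for each $n\geq 1$ there are then only finitely many groups $C+nG$.

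We work in $G$ itself. A *term* is an integer linear combination of variables plus a constant from $G$. For a term $t$:

- a *cut* is a condition $t\in U$, where $U$ is an arbitrary initial segment of $G$;
- a *congruence* is a condition $t\in C+nG$, where $n\ge1$. We call $n$ its modulus.

A condition is *tame* if it is equivalent in $G$ to a finite Boolean combination of cuts and congruences. If $I$ is convex, then $t\in I$ is tame, because $I$ is a difference of two initial segments.

In this section $x$ is a single variable and $y$ is a tuple.

**Lemma 3.** *If $\theta(x,y)$ is a Boolean combination of congruences of the form $x\in t(y)+C+nG$, then $\exists x\,\theta$ is tame.*

*Proof.* By (A2), we may assume that all moduli are prime powers.

*Claim: finitely many cosets of groups $C+p^eG$ that meet pairwise have a common point.*

First suppose that only one prime $p$ occurs. If two of the groups are nested, so are their cosets, and we discard the larger. The remaining groups are pairwise incomparable. So we can list the cosets as $a_i+C_i+p^{e_i}G$, with both $C_i$ and $e_i$ increasing.

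Suppose $x$ lies in the first $i$ cosets. Since the $i$th meets the next one, $x\in a_{i+1}+C_{i+1}+p^{e_i}G$. Subtracting a suitable element of $p^{e_i}G$ moves $x$ into the next coset and keeps it in the first $i$. Induction gives a common point.

If several primes occur, take a solution $x_p$ for each, and let $e$ bound all the exponents. Choose integers $u_p$ congruent to $1$ modulo $p^e$ and to $0$ modulo $q^e$ for the other primes $q$ that occur. Then $\sum u_px_p$ is a common point. This proves the claim.

By disjunctive normal form, we may assume that $\theta$ says
$$x\in A\setminus(B_1\cup\dots\cup B_s),\qquad A=A_1\cap\dots\cap A_r.$$
Here $A_i$ and $B_j$ are cosets, depending on $y$, of fixed groups $H_i$ and $K_j$. By (A2), the statement that two given ones among these cosets meet is a congruence in $y$. It suffices to show that the truth values of these finitely many congruences determine that of $\exists x\,\theta$.

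By the claim, they determine which intersections of the cosets are nonempty. Suppose $A\ne\emptyset$, so that $A$ is a coset of $H=\bigcap H_i$. By Neumann's lemma we may discard those $B_j$ for which $[H:H\cap K_j]$ is infinite. Then $K=H\cap\bigcap_jK_j$ has finite index in $H$.

Each set $A\cap\bigcap_{j\in S}B_j$ is either empty or consists of exactly $[H\cap\bigcap_{j\in S}K_j:K]$ cosets of $K$, and this index does not depend on $y$. Inclusion–exclusion therefore determines the number of cosets of $K$ in $A\setminus\bigcup B_j$. ∎

**Proposition 4.** *If $\psi(x,y)$ is tame, so is $\exists x\,\psi$. Consequently every formula is tame.*

*Proof.* Atomic formulas are tame, so the second statement follows from the first.

*Step 1: make every coefficient of $x$ equal to $1$.* Let $L>0$ be a common multiple of the nonzero coefficients of $x$. We can multiply the term in any condition by a nonzero integer $h$. For congruences this is (A1). For a cut $t\in U$, replace $U$ by the downward closure of $hU$ if $h>0$, and by its upward closure if $h<0$. So we may assume that $x$ occurs only as $Lx$. Now replace $Lx$ by $x$ and add the congruence $x\in LG$.

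*Step 2: keep one bound on each side.* Pass to disjunctive normal form, and move the conditions not involving $x$ outside the quantifier. In each disjunct there remain a condition $\theta$ as in Lemma 3 and finitely many conditions
$$x\in s_i(y)+U_i,\qquad x\in t_j(y)+V_j,$$
where the $U_i$ are initial segments and the $V_j$ are final segments. We may assume both kinds occur, since $G$ is of both kinds.

For each $y$, one of the initial segments $s_i(y)+U_i$ is contained in all the others. The inclusion $s_i(y)+U_i\subseteq s_{i'}(y)+U_{i'}$ is a cut in $y$, because $\{g:g+U_i\subseteq U_{i'}\}$ is an initial segment. The symmetric statements hold for the final segments. So, after splitting into finitely many tame cases, there is just one bound of each kind. Translating $x$ by a term, we are left with
$$\exists x\,\bigl(x\in V\cap(s(y)+U)\ \wedge\ \theta(x,y)\bigr).\tag{1}$$

*Step 3: reduce modulo $n$.* Let $n$ be a common multiple of the moduli in $\theta$, and put
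$$J(g)=\bigl(V\cap(g+U)\bigr)+nG\qquad(g\in G).$$
Adding an element of $nG$ to $x$ does not affect $\theta$. So (1) is equivalent to $\exists x\,(x\in J(s(y))\wedge\theta)$.

The sets $J(g)$ increase with $g$. By Lemma 1, each is a union of at most $n$ cosets of one of the finitely many groups $C+nG$. Two nested sets made of the same finite number of cosets of the same group are equal. Hence $J$ takes only finitely many values $J_1,\dots,J_q$.

Since $J$ is monotone, each set $W_i=\{g:J(g)=J_i\}$ is convex. Thus (1) is equivalent to
$$\bigvee_{i=1}^q\Bigl(s(y)\in W_i\ \wedge\ \exists x\,\bigl(x\in J_i\wedge\theta(x,y)\bigr)\Bigr).$$
Each condition $x\in J_i$ is a finite disjunction of congruences, so this is tame by Lemma 3. ∎

## 5. The upper bound

**Proposition 5.** *Suppose every $\mathcal F_p$ is finite. Let $\Phi$ be a finite set of formulas $\varphi(x;y)$ with $|x|=m$. Then there is a finite $d'\le d$ such that any $N$ instances of formulas in $\Phi$, in any elementary extension of $G$, have $O(N^{md'})$ cells.*

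*Proof.* For each $N$, a bound on the number of cells is a first-order statement. So we may work in $G$.

By Proposition 4, the formulas in $\Phi$ are Boolean combinations of finitely many cuts and congruences. By (A2) and (A1), we may assume that the moduli are $p^e$, with $p$ in a finite set $P$ and with a single exponent $e\geq1$. Put $d'=1+\sum_{p\in P}k_p$.

For $p\in P$, the steps of infinite index divide $\mathcal F_p$ into blocks, numbered $0,\dots,k_p$ from the bottom. Let $D_{p,i}+pG$ be the least member of block $i$, and put $K_{p,i}=D_{p,i}+p^eG$. If $C+pG$ lies in block $i$, then by (A3) the group $C+p^eG$ is a finite union of cosets of $K_{p,i}$. So we may assume that every congruence has the form $t\in K_{p,i}$. Taking $C=G$ also shows that $K_{p,k_p}$ has finite index in $G$.

Substituting $N$ tuples for $y$ gives $O(N)$ cuts and congruences in $x$. The congruences modulo $K_{p,k_p}$ have at most $[G:K_{p,k_p}]^m=O(1)$ cells. The remaining conditions fall into $d'$ families: the cuts, and the congruences modulo $K_{p,i}$ for each $p\in P$ and $i<k_p$.

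The number of cells of a union of families is at most the product of their numbers of cells. So by the Sauer–Shelah lemma it suffices to show that no $m+1$ conditions in one family are independent.

Absorbing constants, write such conditions as $\ell_j(x)\in Z_j$ for $0\le j\le m$, where the $\ell_j$ are integer linear forms. There are only $m$ variables, so $\sum\lambda_j\ell_j=0$ for some integers $\lambda_j$ with greatest common divisor $1$. Suppose the conditions are independent.

*Case 1: the $Z_j$ are initial segments.* Take $x$ satisfying exactly the conditions with $\lambda_j>0$, and $x'$ satisfying exactly the others. Then $\lambda_j\ell_j(x'-x)>0$ whenever $\lambda_j\neq0$. This contradicts $\sum\lambda_j\ell_j=0$.

*Case 2: the $Z_j$ are cosets of $K=K_{p,i}$.* Some $\lambda_j$, say $\lambda_0$, is prime to $p$. Take $x$ satisfying all the conditions, and $x'$ failing only the $0$th. Then $\ell_j(x'-x)\in K$ for $j\ge1$, so $\lambda_0\ell_0(x'-x)\in K$. By (A2), $\ell_0(x'-x)\in K$, a contradiction. ∎

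**Proof of the Theorem.** Consider $r$ rows and $N$ columns of a pattern. If the pattern is ict, these $rN$ sets have at least $N^r$ cells. If it is inp, they have at least $N^r/\prod h_\rho$ cells, because each of the $N^r$ paths contains a cell and each cell lies on at most $\prod h_\rho$ paths.

Hence, if $d<\infty$, Proposition 5 bounds $\operatorname{bdn}(G^m)$, $\operatorname{dp\text{-}rk}(G^m)$ and $\operatorname{vc}^G(m)$ by $md$.

For the lower bounds, put a copy of the pattern of Proposition 2 on each of the $m$ coordinates. The result is both inp and ict, and has depth $md$ (depth $\aleph_0$ if $d=\infty$). Any $r$ of its rows, for finite $r$, consist of instances of the single formula
$$\bigvee_\rho\bigl(u_\rho=0\wedge\varphi_\rho(x;y)\bigr),$$
where the $u_\rho$ are extra parameter variables. By the count above, this formula has dual VC-density at least $r$. This proves (a) and the first sentence of (b).

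Finally, an ict-pattern of uncountable depth has infinitely many rows with the same formula. If every $\mathcal F_p$ is finite, this contradicts Proposition 5 for that formula. ∎

## 6. Translation into regular jumps

We recall the terminology of [F]. An ordered abelian group is *$p$-regular* if its quotient by every nonzero convex subgroup is $p$-divisible. For $g\neq0$, let $A_p(g)$ be the least convex subgroup $C\subseteq\langle g\rangle$ such that $\langle g\rangle/C$ is $p$-regular. Put $\mathrm{RJ}_p(G)=\{A_p(g):g\ne0\}$.

The group $G$ has *bounded regular rank* if every $\mathrm{RJ}_p(G)$ is finite. It has *almost finite dimension* if $G/pG$ is finite for all but finitely many $p$.

If $\mathrm{RJ}_p(G)=\{\Delta_0\subsetneq\dots\subsetneq\Delta_{u-1}\}$, put $\Delta_u=G$. Then $\mathrm{RJ}^\infty_p(G)$ is the set of those $\Delta_i$ for which $\Delta_{i+1}/(\Delta_i+p\Delta_{i+1})$ is infinite.

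**Proof of the Corollary.** By (A3), for $E\subseteq\langle g\rangle$ the quotient $\langle g\rangle/E$ is $p$-divisible exactly when $E+pG=\langle g\rangle+pG$. Hence
$$A_p(g)=\{0\}\cup\bigcup\{E: E+pG\subsetneq\langle g\rangle+pG\}.$$
So $g\notin A_p(g)$, and $A_p(g)$ depends only on $\langle g\rangle+pG$. In particular, if $\mathcal F_p$ is finite, so is $\mathrm{RJ}_p(G)$.

Conversely, suppose $\mathrm{RJ}_p(G)$ is finite and listed as above. Since $g\notin A_p(g)$ for all $g\ne0$, we have $\Delta_0=0$. Let $\Delta_i\subsetneq E\subseteq\Delta_{i+1}$. For any $g\in\Delta_{i+1}\setminus E$ we have
$$A_p(g)\subseteq\Delta_i\subsetneq E\subseteq\langle g\rangle,$$
so $g\in E+pG$. Thus $E+pG=\Delta_{i+1}+pG$. It follows that $\mathcal F_p=\{\Delta_i+pG:i\le u\}$ is finite, and (A3) gives $k_p=|\mathrm{RJ}_p^\infty(G)|$.

When $\mathcal F_p$ is finite, $k_p=0$ exactly when $G/pG$ is finite. So $d<\infty$ if and only if $G$ has bounded regular rank and almost finite dimension. The Corollary now follows from the Theorem. ∎

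## References

Statements about [DG], [F] and [HH] refer to the arXiv versions.

[B] W. Baur, *Elimination of quantifiers for modules*, Israel J. Math. 25 (1976), 64–70.

[CH] R. Cluckers and I. Halupczok, *Quantifier elimination in ordered abelian groups*, Confluentes Math. 3 (2011), 587–615.

[CKS] A. Chernikov, I. Kaplan and P. Simon, *Groups and fields with NTP₂*, Proc. Amer. Math. Soc. 143 (2015), 395–406.

[DG] A. Dolich and J. Goodrick, *A characterization of strongly dependent ordered Abelian groups*, Rev. Colombiana Mat. 52 (2018), 139–159; arXiv:1707.06344.

[F] R. Farré, *Strong ordered Abelian groups and dp-rank*, arXiv:1706.05471 (2017).

[GS] Y. Gurevich and P. H. Schmitt, *The theory of ordered abelian groups does not have the independence property*, Trans. Amer. Math. Soc. 284 (1984), 171–182.

[HH] Y. Halevi and A. Hasson, *Strongly dependent ordered abelian groups and Henselian fields*, Israel J. Math. 232 (2019), 719–758; arXiv:1706.03376.

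[JSW] F. Jahnke, P. Simon and E. Walsberg, *Dp-minimal valued fields*, J. Symb. Log. 82 (2017), 151–165.

[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

[Sa] N. Sauer, *On the density of families of sets*, J. Combin. Theory Ser. A 13 (1972), 145–147.

[Sc] P. H. Schmitt, *Model theory of ordered abelian groups*, Habilitationsschrift, Heidelberg, 1982.

[Sh] S. Shelah, *A combinatorial problem; stability and order for models and theories in infinitary languages*, Pacific J. Math. 41 (1972), 247–261.
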